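\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\iii}{{\mathrm i}}
\newcommand{\vs}{{\mathfrak a}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Sieg}{{\mathfrak S}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\epsilon}
\newcommand{\cu}{\operatorname{cus}}
\newcommand{\di}{\operatorname{dis}}
\newcommand{\Eis}{\operatorname{Eis}}
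\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of Weyl's law with remainder]
{A short proof of Weyl's law with remainder for arithmetic quotients of $\SL(n,\R)/\SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lapid and M\"uller on the distribution of the cuspidal spectrum of arithmetic quotients of $\SL(n,\R)/\SO(n)$. Arthur's trace formula is not used. The geometric estimate comes down to counting integer matrices in a box, and the continuous spectrum is controlled by Bessel's inequality. For $n\ge3$ the remainder term has the same order as for a compact quotient.
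\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a congruence subgroup of a reductive group over $\Q$, acting on the associated symmetric space $X$ of dimension $d$. The invariant differential operators have a discrete joint spectrum on the cusp forms of $\Gamma\bs X$, and this spectrum should be asymptotically distributed according to the Plancherel measure. For compact quotients this was proved by Duistermaat, Kolk and Varadarajan \cite{DKV79}. Their remainder in a region of size $t$ is $O(t^{d-1})$, as in H\"ormander's theorem for a single elliptic operator \cite{Ho68}. For non-compact quotients two more things have to be controlled: the elements of $\Gamma$ with small displacement in the cusps, and the Eisenstein series.

For congruence subgroups of $\SL(2,\Z)$ both were dealt with by Selberg \cite{Sel89}. Weyl's law without a remainder was proved by Miller for $\SL(3,\Z)$ \cite{Mil01}, by M\"uller for $\GL(n)$ \cite{Mu07}, and by Lindenstrauss and Venkatesh for split adjoint groups \cite{LV07}. Lapid and M\"uller \cite{LM09} extended the result of \cite{DKV79} to $\GL(n)$, with the remainder $O(t^{d-1}(\log t)^{\max(n,3)})$. Matz and Templier \cite{MT21} brought in Hecke operators. Finis and Matz \cite{FM21} found a treatment of the geometric side which avoids weighted orbital integrals and covers Hecke operators on many groups. For $\GL(n)$ their Theorem~1.1 has the remainder $O(t^{d-1})$ if $n\ge4$ and $O(t^{d-1}(\log t)^2)$ if $n=3$. The last three papers rest on Arthur's trace formula, including its fine spectral expansion and the absolute convergence of that expansion \cite{MS04,FLM11}. Finis and Lapid \cite{FL21} dispense with the fine expansion by using Hecke operators, but they save only an unspecified small power of $t$.

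The aim of this paper is to prove the main theorem of \cite{LM09} directly from the spectral decomposition. To state it, let $G=\GL(n)$ with $n\ge2$, let $A_G$ be the positive real scalars, and put $K_\infty=\mathrm O(n)$. Thus $X=A_G\bs G(\R)/K_\infty$ and $d=n(n+1)/2-1$. The Weyl group $W$ permutes the coordinates of $\vs^*=\{\lambda\in\R^n:\sum\lambda_i=0\}$. We write $\Pi_{\di}(G(\A))$ for the irreducible constituents of the discrete part of $L^2(A_GG(\Q)\bs G(\A))$, each of which occurs once, and $\Pi_{\cu}(G(\A))$ for the cuspidal ones. Such a $\pi$ has an infinitesimal character $\lambda_{\pi_\infty}\in\vs_\C^*/W$ and a space $\cH_\pi^K$ of $K$-fixed vectors. Let $\beta$ be the Plancherel density on $\iii\vs^*$, and $B_t(\mu)$ the closed ball in $\vs_\C^*$ with center $\mu$ and radius $t$. Finally, put
\[
\cE(t)=t^{d-1}\quad(n\ge3),\qquad \cE(t)=t\log t\quad(n=2).
\]

\begin{theo}\label{main}
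Suppose that $N\ge3$, that $K_f$ is an open subgroup of the principal congruence subgroup $K_f(N)$ of $G(\A_f)$, and that $K=K_\infty K_f$. For any bounded $W$-invariant domain $\Omega\subseteq\iii\vs^*$ whose boundary is piecewise $C^2$ we have, as $t\to\infty$,
\begin{equation}\label{weyl}
\sum_{\substack{\pi\in\Pi_{\cu}(G(\A))\\ \lambda_{\pi_\infty}\in t\Omega}}\dim\cH_\pi^K
=\frac{\vol(A_GG(\Q)\bs G(\A)/K_f)}{\abs W}\int_{t\Omega}\beta(\lambda)\,d\lambda+O(\cE(t)).
\end{equation}
Moreover,
\begin{equation}\label{compl}
\sum_{\substack{\pi\in\Pi_{\di}(G(\A))\\ \lambda_{\pi_\infty}\in B_t(0)\setminus\iii\vs^*}}\dim\cH_\pi^K=O(t^{d-2}).
\end{equation}
\end{theo}

This is \cite[Theorem 1.1]{LM09}, with a smaller remainder in \eqref{weyl}. For $K_f=K_f(N)$ the adelic quotient is a finite union of copies of $\Gamma(N)\bs X$, so the theorem contains the corresponding classical statement.

The proof goes as follows. We cut off the cusps at height $t^2$ and integrate the automorphic kernel, unmodified, over the compact set $Y_t$ which remains. On the spectral side this produces a positive measure, in which each cusp form with parameter of size at most $t$ has weight almost $1$. On the geometric side the terms $\gamma\ne1$ can be estimated in absolute value, by counting integer matrices in a box.

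The main simplification concerns the continuous spectrum. An Eisenstein series, multiplied by suitable $L$-functions, is holomorphic and polynomially bounded on a ball of fixed radius. By Taylor's formula it stays close to a subspace of $L^2(Y_t)$ whose dimension is a power of $\log t$. By Bessel's inequality, each dimension contributes at most $1$ to the spectral measure. In particular, we never evaluate the Maass--Selberg relations on the diagonal.

Thus neither side of Arthur's formula appears. There are no weighted orbital integrals, $(G,M)$-families or derivatives of intertwining operators, and there is no induction on $n$ or on Levi subgroups. Apart from spherical harmonic analysis and reduction theory, we quote Langlands' spectral decomposition and inner product formula, the classification of the residual spectrum, the basic analytic properties of Rankin--Selberg $L$-functions, and some local facts about intertwining operators. These also underlie the earlier proofs. The one further input is Brumley's polynomial lower bound for Rankin--Selberg $L$-functions on the line $\Re s=1$, which follows from positivity and the convexity bound. It takes the place of the estimates for logarithmic derivatives.

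Several of the ideas have precedents. The closest in overall plan is \cite{Mil01}, where the kernel for $\SL(3,\Z)$ is integrated over a compact set and Langlands' formula is worked out explicitly; compare also \cite{LV07}. The passage from smooth to sharp counts is that of \cite{Ho68,DKV79}. Combining the decay of spherical functions with a bound for the elements of small displacement is the strategy of \cite{FM21}. Lemma~\ref{sph} is a weak form of a result of \cite{BP16,MT21}. Adapting the support of the test function to the local scale is familiar from boundary problems \cite{See78}, and the use of Poincar\'e's inequality in the cusps from \cite{LP76,Don82}. Sums of squares of symmetric functions, as in Lemma~\ref{local}, are used at the finite places in \cite{MT21,FL21}. Lemma~\ref{holo} is close to the polynomial bounds for Eisenstein series in \cite{Lap06}. A more general form of Proposition~\ref{bessel} was proved by Jana and Kamber \cite{JK24}, by means of Arthur's spectral expansion and \cite{FLM11}. We have not seen the proof by Bessel's inequality elsewhere.

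The paper is arranged as follows. In \S\ref{SL2} we sketch the argument for hyperbolic surfaces, and in \S\ref{prelim} we set up the notation. In \S\ref{count} we deduce Theorem~\ref{main} from a geometric and a spectral estimate. These are proved in \S\ref{geom} and \S\ref{spec}.

\section{The $\SL(2)$ case}\label{SL2}

This section is only an illustration, and nothing later depends on it. Let $Y_t$ be the surface $\Gamma(N)\bs\mathbb H$ with its cusps cut off at height $t^2$. A cusp form of eigenvalue $O(t^2)$ has almost all of its mass in $Y_t$.

At height $y$ in a cusp, $O(\eps y)$ non-trivial elements move a point by at most $\eps$. The integral of this number over $Y_t$ is $O(\eps\log t)$. Now smooth the characteristic function of the spectral interval $[-t,t]$ at the scales $R=1,2,4,\dots$ up to $t$. The difference of two consecutive smoothings has a kernel of size $O(Rt)$, supported within distance $O(1/R)$ of the diagonal. Its non-identity terms therefore contribute $O(t\log t)$. Summing over $R$ gives $O(t\log^2t)$, and a little decay of the spherical function removes one logarithm.

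For the continuous spectrum, take the Eisenstein series of level one as an example, and let $1\le\tau\le t$. On the disc $\abs{s-\iii\tau}\le\frac14$ the function $\zeta(1+2s)E(\cdot,\frac12+s)$ is holomorphic, with norm $t^{O(1)}$ in $L^2(Y_t)$. On the disc of half the radius, its Taylor polynomial of degree $D$ approximates it within $2^{-D}t^{O(1)}$. For imaginary $s$ we have $\zeta(1+2s)^{-1}=t^{O(1)}$, so $E(\cdot,\frac12+s)$ stays within distance $1$ of a fixed space of dimension $O(\log t)$. For each unit vector $f$ in that space, the integral of $\abs{\sprod fE}^2$ along the unitary axis is $O(1)$. Hence a short interval of the continuous spectrum has mass $O(\log t)$ on $Y_t$, and the range $1\le\tau\le t$ has mass $O(t\log t)$.

\section{Preliminaries for the general case}\label{prelim}

Throughout, $t$ is sufficiently large and $r=n-1$. Implied constants, and constants denoted by $C$, may depend on $n$, $K_f$ and $\Omega$. The value of $C$ may change from line to line. Vectors and matrices carry the standard Euclidean or Hermitian norm.

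\subsection{}
Let $N_0$ be the upper triangular unipotent group, $\vs$ the real diagonal matrices of trace $0$, and $\rho\in\vs^*$ the half-sum of the positive roots. We identify $\vs$ with $\vs^*$. For $g\in A_G\bs G(\R)$ define $H(g)\in\vs$ by $g\in N_0(\R)\exp(H(g))K_\infty$, and put $\abs g=\norm Z$ if $g\in K_\infty\exp(Z)K_\infty$ with $Z\in\vs$. The spherical functions are
\[
\phi_\lambda(g)=\int_{\SO(n)}e^{\sprod{\lambda+\rho}{H(kg)}}\,dk,
\]
and $\abs{\phi_\lambda}\le1$ for $\lambda\in\iii\vs^*$.

Let $\cP_\eps$ be the space of Fourier--Laplace transforms of smooth functions on $\vs$ supported in $\norm Z\le\eps$. These are entire functions on $\vs_\C^*$ which decay rapidly when $\Re\lambda$ is bounded. Measures are normalized as in \cite{DKV79,LM09}. The spherical Paley--Wiener theorem \cite[Ch.~IV]{Hel00} then says that for $F\in\cP_\eps^W$ the function
\begin{equation}\label{inv}
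k_F(g)=\frac1{\abs W}\int_{\iii\vs^*}F(\lambda)\phi_{-\lambda}(g)\beta(\lambda)\,d\lambda
\end{equation}
is smooth, vanishes for $\abs g>\eps$, and acts by $F(\lambda)$ on a spherical vector with parameter $\lambda$. By the Gindikin--Karpelevich formula,
\[
\beta(\lambda)\ll\tilde\beta(\lambda):=\prod_{i<j}(1+\abs{\lambda_i-\lambda_j})\ll(1+\norm\lambda)^{d-r}.
\]
The parameter of an irreducible unitary spherical representation satisfies
\begin{equation}\label{unitary}
\norm{\Re\lambda}\le\norm\rho,\qquad-\bar\lambda\in W\lambda.
\end{equation}
In particular, if $\Re\lambda\ne0$, then two coordinates of $\Im\lambda$ are equal.

\subsection{}\label{siegel}
Let $Y=A_GG(\Q)\bs G(\A)/K$. Its volume is the one appearing in \eqref{weyl}. Fix a multiple $N'$ of $N$ with $K_f(N')\subseteq K_f$. For $\kappa\in G(\hat\Z)$, the map $x\mapsto x\kappa$ identifies $\Gamma_\kappa\bs X$ with a component of $Y$, where
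\[
\Gamma(N')\subseteq\Gamma_\kappa:=G(\Q)\cap\kappa K_f\kappa^{-1}\subseteq\Gamma(N)\subseteq\SL(n,\Z).
\]
We write the points of $X$ as $x=ua$ with $u\in N_0(\R)$ and $a\in\exp\vs$. The invariant measure is
\begin{equation}\label{meas}
dx=\prod_{i<j}(a_j/a_i)\,du\,da.
\end{equation}
Let $\Sieg$ be the Siegel set given by $\abs{u_{ij}}\le\frac12$ for $i<j$ and $a_i/a_{i+1}\ge\frac12$. By reduction theory \cite{Bor69}, the map $\Sieg\times G(\hat\Z)/K_f\to Y$ is onto and its fibers have bounded cardinality. The same is true if $u$ ranges over a larger compact set.

Let $\Sieg_t$ be the part of $\Sieg$ where $a_i/a_{i+1}\le t^2$ for all $i$, and let $Y_t$ be the image of $\Sieg_t\times G(\hat\Z)/K_f$. This is a compact set, and \eqref{meas} gives
\begin{equation}\label{volume}
\vol Y_t=\vol Y+O(t^{-2}).
\end{equation}
The norm of $L^2(Y_t)$ is denoted by $\norm\cdot_{Y_t}$.

\subsection{}
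Let $P=MU$ be a standard parabolic subgroup, with $M=\GL(n_1)\times\dots\times\GL(n_{l+1})$. The $l$-dimensional space $\vs_P^*\subseteq\vs^*$ consists of the vectors which are constant on each block. For $\sigma=\sigma_1\otimes\dots\otimes\sigma_{l+1}$ with $\sigma_i\in\Pi_{\di}(\GL(n_i,\A))$, choose a representative $\lambda_\sigma\in\vs_\C^*$ of its infinitesimal character. It is orthogonal to $\vs_P^*$. Let $\cA_\sigma$ be the finite-dimensional space of $K$-fixed vectors in the representation induced from $\sigma$. For $\varphi\in\cA_\sigma$ and $\lambda\in\vs_{P,\C}^*$, the Eisenstein series $E(\varphi,\lambda)$ is a function on $Y$ with parameter $\lambda_\sigma+\lambda$. If $P=G$, it is $\varphi$ itself.

We use Langlands' spectral decomposition in the following form (\cite[\S7]{Art05}, \cite[\S4]{Art78}). For suitable Haar measures on the spaces $\iii\vs_P^*$, every compactly supported $f\in L^2(Y)$ and every $F\in\cP_\eps^W$ satisfy
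\begin{align}
\norm f^2&=\sum_{P,\sigma,\varphi}\int_{\iii\vs_P^*}\abs{\sprod f{E(\varphi,\lambda)}}^2\,d\lambda,\label{parseval}\\
\sum_{\gamma\in\Gamma_\kappa}k_F(x^{-1}\gamma x)&=\sum_{P,\sigma,\varphi}\int_{\iii\vs_P^*}F(\lambda_\sigma+\lambda)\abs{E(x\kappa,\varphi,\lambda)}^2\,d\lambda.\label{pretrace}
\end{align}
Here $\varphi$ runs over an orthonormal basis of $\cA_\sigma$, and the terms with $P=G$ have weight $1$. The convergence in \eqref{pretrace} is absolute and locally uniform.

\subsection{}\label{residual}
By the theorem of M{\oe}glin and Waldspurger \cite{MW89}, a non-cuspidal $\pi\in\Pi_{\di}(G(\A))$ is the unique irreducible quotient of the representation induced from a cuspidal $\sigma$ on some $P\ne G$, twisted by a non-zero real $\lambda_0\in\vs_P^*$. Its parameter is $\lambda_\sigma+\lambda_0$. Consequently
\[
\lambda_{\pi_\infty}\notin\iii\vs^*,\qquad\norm{\lambda_\sigma}\le\norm{\lambda_{\pi_\infty}},\qquad\dim\cH_\pi^K\le\dim\cA_\sigma.
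\]

\section{The truncated spectral measure}\label{count}

Define a positive measure $\nu$ on $\vs_\C^*$, depending on $t$, by
\[
\int F\,d\nu=\sum_{P,\sigma,\varphi}\int_{\iii\vs_P^*}F(\lambda_\sigma+\lambda)\norm{E(\varphi,\lambda)}_{Y_t}^2\,d\lambda.
\]
It is supported on the set \eqref{unitary}. Let $\nu_{\cu}$ be the part coming from the cusp forms on $Y$, and $\nu_{\Eis}$ the part coming from $P\ne G$. We compare $\nu$ with the Plancherel measure by means of the linear functional
\[
\cR(F)=\int F\,d\nu-\frac{\vol Y_t}{\abs W}\int_{\iii\vs^*}F(\lambda)\beta(\lambda)\,d\lambda.
\]
The next two propositions are established in \S\ref{geom} and \S\ref{spec}.

\begin{prop}\label{maingeom}
\leavevmode
\begin{enumerate}
\item There are $\eps_0,\delta\in(0,\frac12]$ such that for all $0<\eps\le\eps_0$ and $F\in\cP_\eps^W$,
\[
\cR(F)\ll\eps^{r-\delta}(\log t)^r\int_{\iii\vs^*}\abs{F(\lambda)}(1+\norm\lambda)^{-\delta}\beta(\lambda)\,d\lambda.
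\]
\item A cusp form $f$ on $Y$ of norm $1$ with parameter in $B_t(0)$ has $\norm f_{Y_t}^2=1+O(t^{-2})$.
\end{enumerate}
\end{prop}

\begin{prop}\label{mainspec}
We have $\nu_{\Eis}(B_t(0)\cap\iii\vs^*)\ll\cE(t)$.
\end{prop}

For a $W$-invariant set $S$, let $m(S)$ be the sum of $\dim\cH_\pi^K$ over the cuspidal $\pi$ with $\lambda_{\pi_\infty}\in S$. By Proposition~\ref{maingeom}(2),
\begin{equation}\label{mnu}
m(S)=(1+O(t^{-2}))\,\nu_{\cu}(S)\qquad\text{if }S\subseteq B_t(0).
\end{equation}

We begin with a local bound. Put $D(\mu)=B_{1+\norm\rho}(\mu)$.

\begin{lemma}\label{local}
For all $\mu\in\iii\vs^*$,
\[
\nu(D(\mu))\ll\tilde\beta(\mu)\left(1+(\log t)^r(1+\norm\mu)^{-\delta}\right)\ll(t+\norm\mu)^{d-r}.
\]
\end{lemma}

\begin{proof}
Fix $\psi\in\cP_{\eps_0/(2\abs W)}$ with $\abs\psi\ge1$ on $D(0)$. The transform of a narrow non-negative bump function of integral $2$ will do. Put
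\[
\Psi_j(\lambda)=\sum_{w\in W}\psi(w\lambda-\mu)^j,\qquad
F(\lambda)=\sum_{j=1}^{\abs W}\Psi_j(\lambda)\overline{\Psi_j(-\bar\lambda)}.
\]
Then $F\in\cP_{\eps_0}^W$, and $F=\sum_j\abs{\Psi_j}^2$ on the set \eqref{unitary}. If the first $\abs W$ power sums of $\abs W$ complex numbers are small, then by Newton's identities so are their elementary symmetric functions, and hence so are the numbers themselves. Therefore $F\gg1$ on the part of the support of $\nu$ lying in $D(\mu)$, and $\nu(D(\mu))\ll\int F\,d\nu$.

On $\iii\vs^*$ we have $F(\lambda)\ll_q\sum_w(1+\norm{w\lambda-\mu})^{-q}$ for every $q$. The functions $\tilde\beta(\lambda)$ and $(1+\norm\lambda)^{-\delta}$ are $W$-invariant, and are bounded by their values at $\mu$ times a fixed power of $2+\norm{\lambda-\mu}$. Proposition~\ref{maingeom}(1) now gives the first inequality. The second holds because $d-r>\delta$ and $(\log t)^r\ll t^\delta$.
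\end{proof}

\begin{corollary}\label{balls}
For $R\ge t$ we have $\nu(B_R(0))\ll R^d$ and $\nu(B_R(0)\setminus\iii\vs^*)\ll R^{d-2}+\log t$.
\end{corollary}

\begin{proof}
The support of $\nu$ in $B_R(0)$ is covered by $O(R^r)$ balls $D(\mu)$ with $\norm\mu\le R$. This gives the first bound. The part outside $\iii\vs^*$ is covered by $O(R^{r-1})$ such balls for which $\mu$ has two equal coordinates, so that $\tilde\beta(\mu)\ll(1+\norm\mu)^{d-r-1}$. If $n\ge3$, then $d-r-1>\delta$ and each of these has mass $O(R^{d-r-1})$. If $n=2$, then $\mu=0$ and the mass is $O(\log t)$.
\end{proof}

\begin{corollary}\label{data}
For each $P=MU$, the sum of $\dim\cA_\sigma$ over the cuspidal $\sigma$ with $\norm{\lambda_\sigma}\le t$ is $O(t^{d-l-\dim U})$.
\end{corollary}

\begin{proof}
For $P=G$ this follows from \eqref{mnu} and Corollary~\ref{balls}. It also holds for $\GL(1)$, with $d=0$, since there are finitely many Dirichlet characters to a given modulus. In general, evaluation at representatives of $G(\hat\Z)/K_f$ embeds $\cA_\sigma$ in a bounded number of copies of the space of vectors of $\sigma$ fixed by $M(\A)\cap K_\infty K_f(N')$. Apply the case $P=G$ to each factor of $M$, at level $N'$. The exponents $n_i(n_i+1)/2-1$ add up to $d-l-\dim U$.
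\end{proof}

\begin{proof}[Proof of \eqref{compl}]
By \S\ref{residual} and Corollary~\ref{data}, the non-cuspidal $\pi$ contribute $O(t^{d-2})$, since $l+\dim U\ge2$ for $P\ne G$. By \eqref{mnu} and Corollary~\ref{balls}, the cuspidal $\pi$ contribute $O(t^{d-2}+\log t)$, which suffices for $n\ge3$. For $n=2$ all the parameters in question lie in $B_{\norm\rho}(0)$, so the sum is eventually constant.
\end{proof}

\begin{proof}[Proof of \eqref{weyl}]
After rescaling $t$ we may assume that $\Omega\subseteq B_1(0)$. Let $\chi$ be the characteristic function of $t\Omega$. Fix $\psi\in\cP_{\eps_0}^W$ with integral $1$ over $\iii\vs^*$, and for $1\le R\le t$ put
\[
F_R(\lambda)=R^{-r}\int_{t\Omega}\psi\bigl((\lambda-\mu)/R\bigr)\,d\mu.
\]
Then $F_R\in\cP_{\eps_0/R}^W$. On $\iii\vs^*$ the difference $F_R-\chi$ decays rapidly in $\dist(\lambda,t\partial\Omega)/R$. By the assumption on $\Omega$, we can cover $t\partial\Omega$ by $O((t/R)^{r-1})$ balls of radius $R$ with centers $\mu_j\in t\partial\Omega$. Hence
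\begin{equation}\label{edge}
\abs{F_R(\lambda)-\chi(\lambda)}\ll_q\sum_j\bigl(1+\norm{\lambda-\mu_j}/R\bigr)^{-q},\qquad\lambda\in\iii\vs^*,
\end{equation}
and for any fixed $b\ge0$ integration gives
\begin{equation}\label{L1}
\int_{\iii\vs^*}\abs{F_R(\lambda)-\chi(\lambda)}(1+\norm\lambda)^b\,d\lambda\ll Rt^{r-1+b}.
\end{equation}

We first replace $\chi$ by $F_1$. By \eqref{edge} and Lemma~\ref{local}, the $\nu$-integral of $\abs{F_1-\chi}$ over $\iii\vs^*$ is $O(t^{r-1}t^{d-r})$. On the rest of the support of $\nu$ we have $F_1(\lambda)\ll_q(1+\norm\lambda/t)^{-q}$, and by Corollary~\ref{balls} this part contributes $O(t^{d-2}+\log t)$. Together with \eqref{volume} and \eqref{L1} we obtain
\begin{equation}\label{smooth}
\nu(t\Omega)=\frac{\vol Y}{\abs W}\int_{t\Omega}\beta(\lambda)\,d\lambda+\cR(F_1)+O(t^{d-1}).
\end{equation}

To bound $\cR(F_1)$, let $R$ run over $1,2,4,\dots,R_0$, where $t/2<R_0\le t$, and write
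\[
F_1=\sum_RG_R,\qquad G_R=F_R-F_{2R}\quad(R<R_0),\qquad G_{R_0}=F_{R_0}.
\]
Then $G_R\in\cP_{\eps_0/R}^W$, and \eqref{L1} gives
\[
\int_{\iii\vs^*}\abs{G_R(\lambda)}(1+\norm\lambda)^{d-r-\delta}\,d\lambda\ll Rt^{d-1-\delta}.
\]
For $R=R_0$ we use here that $\chi$ itself contributes $O(t^{d-\delta})$. By Proposition~\ref{maingeom}(1),
\[
\cR(F_1)\ll t^{d-1-\delta}(\log t)^r\sum_RR^{1-r+\delta}.
\]
The last sum is $O(1)$ if $r\ge2$ and $O(t^\delta)$ if $r=1$. In both cases $\cR(F_1)\ll\cE(t)$.

Finally, the residual spectrum does not meet $t\Omega$, by \S\ref{residual}. So \eqref{mnu} and Proposition~\ref{mainspec} show that $m(t\Omega)=\nu(t\Omega)+O(\cE(t))$, and \eqref{weyl} follows from \eqref{smooth}.
\end{proof}

\begin{remark}
Lemma~\ref{local} and its corollaries rely only on Proposition~\ref{maingeom}. They may therefore be used in the proof of Proposition~\ref{mainspec}.
\end{remark}

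\section{The geometric side}\label{geom}

Here we prove Proposition~\ref{maingeom}. The main point is the following count.

\begin{lemma}\label{box}
For $0<\eps\le\frac12$,
\[
\int_{\Sieg_t}\#\{\gamma\in\Gamma(N):\gamma\ne1,\ \abs{x^{-1}\gamma x}\le\eps\}\,dx\ll\eps^r(\log t)^r.
\]
Moreover, $\abs{x^{-1}\gamma x}>0$ for all $x$ and all $\gamma\ne1$ in $\Gamma(N)$.
\end{lemma}

\begin{proof}
Let $g=x^{-1}\gamma x$ have singular values $e^{Z_i}$, with $Z\in\vs$ and $\norm Z\le\eps$. The eigenvalues of $\gamma$ have modulus at most $e^{1/2}<2$. Since $N\ge3$, the integer matrix $(\gamma-1)/N$ has spectral radius less than $1$. Its powers tend to $0$, so it is nilpotent. Thus $\tr g=n$, and
\[
\norm{g-1}^2=\norm g^2-n=\sum_i(e^{2Z_i}-1-2Z_i)\ll\norm Z^2\le\eps^2.
\]
This already gives the last assertion.

Let $x=ua\in\Sieg$, and put $b=\gamma-1$ and $c=u^{-1}bu=a(g-1)a^{-1}$. Then $c_{ij}\ll\eps a_i/a_j$. The difference $c_{ij}-b_{ij}$ depends only on $u$ and on the entries $b_{i'j'}$ with $j'-i'<j-i$. Choosing the integers $b_{ij}$ in order of increasing $j-i$, we see that the number of possible $\gamma$ is
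\[
\ll\prod_{i,j}(1+\eps a_i/a_j)\ll\prod_{i<j}(1+\eps a_i/a_j).
\]
Also, $b\ne0$ forces $1\le\norm b\ll\norm c\ll\eps a_1/a_n$. So the integrand vanishes unless $a_n/a_1\ll\eps$.

After multiplication by the density in \eqref{meas}, our bound becomes $\prod_{i<j}(a_j/a_i+\eps)$. All factors are bounded on $\Sieg$. The factor $(i,j)=(1,n)$ is $O(\eps)$, and for each $1<j<n$,
\[
(a_j/a_1+\eps)(a_n/a_j+\eps)=a_n/a_1+O(\eps)\ll\eps.
\]
The product is therefore $O(\eps^{n-1})$. The volume of $\Sieg_t$ with respect to $du\,da$ is $O((\log t)^r)$, and the lemma follows.
\end{proof}

We also need some decay of the spherical function. Any positive exponent suffices.

\begin{lemma}\label{sph}
There are $\eps_0,\delta\in(0,\frac12]$ such that
\[
\phi_\lambda(g)\ll\abs g^{-\delta}(1+\norm\lambda)^{-\delta},\qquad\lambda\in\iii\vs^*,\quad0<\abs g\le\eps_0.
\]
\end{lemma}

\begin{proof}
We may take $g=\exp(\eps Z)$ and $\lambda=\iii\tau\xi$, with unit vectors $Z,\xi\in\vs$ and $\tau\ge0$. Then
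\[
\phi_\lambda(g)=\int_{\SO(n)}e^{\iii\eps\tau\Phi(k)}e^{\sprod\rho{H(kg)}}\,dk,\qquad
\Phi(k)=\eps^{-1}\sprod\xi{H(k\exp\eps Z)}.
\]
Since $H(k)=0$, the phase extends smoothly in $(k,Z,\xi,\eps)$ to $\eps=0$, where it equals $\tr(\xi kZk^{-1})$. At signed permutation matrices this takes the values $\sprod\xi{wZ}$, $w\in W$. These values sum to $0$, and they are not all $0$ because $WZ$ spans $\vs$. So for $\eps=0$ the phase is a non-constant real analytic function on the connected group $\SO(n)$. At each point, one of its derivatives of positive order is therefore non-zero.

By compactness, the triples $(k,Z,\xi)$ are covered by finitely many open sets, on each of which a fixed $k$-derivative of $\Phi$ of positive order is bounded away from $0$ for all $\eps\le\eps_0$. Van der Corput's lemma \cite[Ch.~VIII, \S2.2, Proposition~5]{Ste93} says that such a lower bound on a derivative of order $j$ yields the estimate $O((\eps\tau)^{-1/j})$, uniformly for phases bounded in $C^{j+1}$ and amplitudes bounded in $C^1$. By a partition of unity and the trivial bound, $\phi_\lambda(g)\ll(1+\eps\tau)^{-\delta}$ for some $\delta\in(0,\frac12]$. Finally, $1+\eps\tau\ge\eps(1+\tau)$.
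\end{proof}

\begin{proof}[Proof of Proposition~\ref{maingeom}]
(1) Integrate \eqref{pretrace} over $Y_t$. The term $\gamma=1$ gives $k_F(1)\vol Y_t$, so
\[
\cR(F)\ll\int_{\Sieg_t}\sum_{1\ne\gamma\in\Gamma(N)}\abs{k_F(x^{-1}\gamma x)}\,dx.
\]
Let $I$ be the integral in the statement. By \eqref{inv} and Lemma~\ref{sph} we have $k_F(g)\ll\abs g^{-\delta}I$, and $k_F(g)=0$ for $\abs g>\eps$. By Lemma~\ref{box}, the terms with $2^{-j-1}\eps<\abs{x^{-1}\gamma x}\le2^{-j}\eps$ contribute $O((2^{-j}\eps)^{r-\delta}(\log t)^rI)$. Now sum over $j\ge0$.

(2) Fix $\kappa\in G(\hat\Z)$ and $1\le i<n$, and consider the points $ua\in\Sieg$ with $a_i/a_{i+1}>t^2$. Let $MU$ be the standard parabolic subgroup of type $(i,n-i)$, so that $U$ is a vector group. Write $u=vu'$ with $v\in U(\R)$ and $u'\in N_0(\R)\cap M(\R)$. Then $u'$ is bounded, and $v$ lies in a fixed cube $\mathcal C$ whose side is a multiple of $N'$.

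The function $v\mapsto f(vu'a\kappa)$ is periodic under $U(N'\Z)$, and has mean zero because $f$ is cuspidal. The operator $\Ad(u'a)^{-1}$ has norm $O(a_{i+1}/a_i)$ on the Lie algebra of $U$. Hence the map $v\mapsto vu'a\in X$ has Lipschitz constant $O(t^{-2})$. Poincar\'e's inequality on the torus gives
\[
\int_{\mathcal C}\abs{f(vu'a\kappa)}^2\,dv\ll t^{-4}\int_{\mathcal C}\norm{\nabla f(vu'a\kappa)}^2\,dv,
\]
where $\nabla$ is the Riemannian gradient on $Y$. Integrate over $u'$ and $a$, and sum over $i$ and $\kappa\in G(\hat\Z)/K_f$. By \S\ref{siegel},
\[
\int_{Y\setminus Y_t}\abs f^2\ll t^{-4}\int_Y\norm{\nabla f}^2.
\]
The last integral is the Laplace eigenvalue of $f$, which is $O(t^2)$.
\end{proof}

\section{The spectral side}\label{spec}

It remains to prove Proposition~\ref{mainspec}. Fix $P=MU\ne G$. For $\lambda\in\vs_{P,\C}^*$, let $s_{ij}=s_{ij}(\lambda)$ be the value of $\lambda$ on the $i$-th block minus its value on the $j$-th block. Until the end of the proof of Proposition~\ref{bessel} we consider the following data, and all estimates are uniform in them:
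\begin{itemize}
\item a cuspidal $\sigma$ with $\lambda_\sigma\in\iii\vs^*$ and $\norm{\lambda_\sigma}\le t$, and a unit vector $\varphi\in\cA_\sigma$;
\item a point $\mu\in\iii\vs_P^*$ with $\norm\mu\le t$ and $\abs{s_{ij}(\mu)}\ge1$ for all $i\ne j$.
\end{itemize}
We first state the results that will be quoted.

\subsection{}\label{RS}
The $\sigma_i$ have bounded conductors \cite[Lemma~2.2]{MS04} and archimedean parameters of size $O(t)$. Let $L(s,\sigma_i\times\tilde\sigma_j)$ be the Rankin--Selberg $L$-function without its archimedean factor. In the region $\abs{\Re s}\le\frac14$, $\frac12\le\abs{\Im s}\le3t$, the function $L(1+s,\sigma_i\times\tilde\sigma_j)$ is holomorphic, and
\begin{align}
\abs{L(1+s,\sigma_i\times\tilde\sigma_j)}&\le t^C,\label{upper}\\
\abs{L(1+s,\sigma_i\times\tilde\sigma_j)}&\ge t^{-C}\qquad\text{if }\Re s=0.\label{lower}
\end{align}
The first is the Phragm\'en--Lindel\"of bound \cite[\S1]{Bru06}. The second is Brumley's theorem; see \cite[Theorem~5]{Bru06}, and \cite{Bru13} for the version which allows $\sigma_i\simeq\sigma_j$. We put
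\[
L(\lambda)=\prod_{i<j}L(1+s_{ij},\sigma_i\times\tilde\sigma_j).
\]

\subsection{}
Each permutation $w$ of the blocks of $M$ gives a standard parabolic subgroup $P_w$ and an intertwining operator $M(w,\lambda)$. Shahidi's normalization (see \cite[\S2]{MS04}) and the functional equation give
\begin{equation}\label{factor}
M(w,\lambda)\varphi=\prod_{\substack{i<j\\w(i)>w(j)}}\gamma_{ij}(s_{ij})\,
\frac{L(1-s_{ij},\tilde\sigma_i\times\sigma_j)}{L(1+s_{ij},\sigma_i\times\tilde\sigma_j)}
\cdot\Bigl(\bigotimes_vR_v(w,\lambda)\Bigr)\varphi.
\end{equation}
Here $\gamma_{ij}(s)=\prod_z\Gamma_\R(1-s-z)/\Gamma_\R(1+s+z)$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $z$ runs over the differences of the archimedean parameters of $\sigma_i$ and $\sigma_j$. These $z$ are imaginary. By Stirling's formula, $\gamma_{ij}$ is holomorphic and bounded by $t^C$ in the region of \S\ref{RS}.

At the places $v\nmid N'$, including $\infty$, the operator $R_v(w,\lambda)$ sends the standard spherical vector to the standard spherical vector. For $p\mid N'$, it is a product of operators induced from those attached to two blocks, each depending on a single variable $s=s_{ij}$. The latter operators have the following properties (\cite[\S4]{MS04}; for the degree see also \cite{FLM12}). They are unitary for $\Re s=0$. They are holomorphic for $\abs{\Re s}<c$, where $c>0$ depends only on $n$. Their matrix coefficients on vectors of level $N'$ are rational functions of $p^{-s}$, of degree bounded in terms of $n$ and $N'$.

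It follows that on such vectors they are uniformly bounded for $\abs{\Re s}\le c/2$. Indeed, write a matrix coefficient of unit vectors as a reduced fraction $A(z)/B(z)$ in $z=p^{-s}$. On the annulus $\abs{\Re s}\le c/2$ the function $\abs B$ varies by a bounded factor, while $\abs A\ll\max_{\abs z=1}\abs A\le\max_{\abs z=1}\abs B$.

The function $L(\lambda)$ clears the denominators in \eqref{factor}. By \eqref{upper} there is therefore an $\eta>0$, depending only on $n$, such that
\begin{equation}\label{LM}
L(\lambda)M(w,\lambda)\varphi\ \text{ is holomorphic and of norm at most }t^C\text{ for }\norm{\lambda-\mu}<2\eta.
\end{equation}

\subsection{}\label{MSel}
Let $\Lambda^T$ be the truncation operator \cite[\S13]{Art05}. By its definition, $\Lambda^Tf(x\kappa)=f(x\kappa)$ whenever $\sprod\varpi{H(\gamma x)-T}\le0$ for all $\gamma\in\SL(n,\Z)$ and all fundamental weights $\varpi$. For the $i$-th weight, $e^{-\sprod\varpi{H(\gamma x)}}$ is the norm of the exterior product of the last $n-i$ rows of $\gamma x$. Since $\gamma$ is integral, this is at least $t^{-C}$ for $x\in\Sieg_t$. We can thus fix $T=C(\log t)\rho$ so that $\Lambda^Tf=f$ on $Y_t$ for all $f$.

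We use two facts due to Langlands about Eisenstein series induced from cusp forms. First, their singularities are those of their constant terms \cite[I.4.10, IV.1.9]{MW95}. That is, if a holomorphic scalar function $h$ makes all $h(\lambda)M(w,\lambda)\varphi$ holomorphic on an open set, then $h(\lambda)E(\varphi,\lambda)$ is holomorphic there, and so is its truncation as a function with values in $L^2(Y)$. Second, there is the identity of meromorphic functions \cite[Proposition~15.3]{Art05}
\begin{equation}\label{inner}
\sprod{\Lambda^TE(\varphi,\lambda)}{\Lambda^TE(\varphi,\lambda')}
=\sum_{\substack{w,w'\\P_w=P_{w'}}}\frac{e^{\sprod{w\lambda+w'\bar\lambda'}T}}{\theta_{P_w}(w\lambda+w'\bar\lambda')}
\sprod{M(w,\lambda)\varphi}{M(w',\lambda')\varphi}.
\end{equation}
Here $\theta_Q(\lambda)$ is a fixed non-zero multiple of the product of the differences between the values of $\lambda$ on consecutive blocks of $Q$.

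\subsection{}
From \eqref{inner} we need only a crude polynomial bound.

\begin{lemma}\label{holo}
On the ball $\norm{\lambda-\mu}<\eta$ in $\vs_{P,\C}^*$, the function $e(\lambda)=L(\lambda)E(\varphi,\lambda)$ is holomorphic with values in $L^2(Y_t)$, and $\norm{e(\lambda)}_{Y_t}\le t^C$.
\end{lemma}

\begin{proof}
By \eqref{LM} and \S\ref{MSel}, the function $\Lambda^Te$ is holomorphic on the ball of radius $2\eta$. Fix a unit vector $\xi\in\vs_P^*$ with $s_{ij}(\xi)\ne0$ for all $i\ne j$. Given $\lambda$ with $\norm{\lambda-\mu}<\eta$, the function
\[
g(z)=\sprod{\Lambda^Te(\lambda+z\xi)}{\Lambda^Te(\lambda)}
\]
is holomorphic for $\abs z<\eta$. Expand it by \eqref{inner}. By \eqref{LM} and the choice of $T$, the numerators are bounded by $t^C$. Each denominator is a fixed non-zero constant times a product of $l$ factors $z-z_j$, and altogether there are $O(1)$ points $z_j$. We can therefore choose a circle $\abs z=\varrho<\eta$ at distance $\gg1$ from all of them. On this circle $\abs g\le t^C$. By the maximum principle,
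\[
\norm{e(\lambda)}_{Y_t}^2\le\norm{\Lambda^Te(\lambda)}^2=g(0)\le t^C.\qedhere
\]
\end{proof}

Bessel's inequality improves this polynomial bound to a logarithmic bound on average.

\begin{prop}\label{bessel}
Let $\mathcal B=B_{\eta/2}(\mu)\cap\iii\vs_P^*$. Then
\[
\int_{\mathcal B}\norm{E(\varphi,\lambda)}_{Y_t}^2\,d\lambda\ll(\log t)^l.
\]
\end{prop}

\begin{proof}
Let $V\subseteq L^2(Y_t)$ be spanned by the Taylor coefficients of $e$ at $\mu$ of degree less than $D$, so that $\dim V\le D^l$. For $\lambda\in\mathcal B$, apply Cauchy's estimates to $z\mapsto e(\mu+z(\lambda-\mu))$ on the disc $\abs z<2$. By Lemma~\ref{holo}, the term of degree $j$ in the Taylor series of $e(\lambda)$ has norm at most $2^{-j}t^C$. Hence $\dist(e(\lambda),V)\le2^{1-D}t^C$. By \eqref{lower} we have $\abs{L(\lambda)}\ge t^{-C}$. We can therefore choose $D\ll\log t$ so that
\[
\dist(E(\varphi,\lambda),V)\le1\qquad\text{in }L^2(Y_t),\text{ for all }\lambda\in\mathcal B.
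\]
Let $(f_j)$ be an orthonormal basis of $V$, extended by zero to $Y$. By \eqref{parseval},
\[
\int_{\mathcal B}\norm{E(\varphi,\lambda)}_{Y_t}^2\,d\lambda
\le\sum_j\int_{\mathcal B}\abs{\sprod{f_j}{E(\varphi,\lambda)}}^2\,d\lambda+\vol\mathcal B
\le D^l+\vol\mathcal B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainspec}]
Fix $P\ne G$, and suppose that $\lambda\in\iii\vs_P^*$ and $\lambda_\sigma+\lambda\in B_t(0)\cap\iii\vs^*$. Then $\lambda_\sigma$ is imaginary, so $\sigma$ is cuspidal by \S\ref{residual}. By orthogonality, $\norm{\lambda_\sigma}\le t$ and $\norm\lambda\le t$.

The number $s_{ij}(\lambda)$ is the difference between the means of the coordinates of $\lambda_\sigma+\lambda$ over the $i$-th and $j$-th blocks. So if $\abs{s_{ij}(\lambda)}<1$ for some $i\ne j$, then $\lambda_\sigma+\lambda$ lies within bounded distance of a hyperplane of $\iii\vs^*$ which depends only on $P$, $i$ and $j$. By Lemma~\ref{local}, all these points together have mass $O(t^{r-1}t^{d-r})=O(t^{d-1})$.

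The remaining $\lambda$ are covered by $O(t^l)$ balls to which Proposition~\ref{bessel} applies. By Corollary~\ref{data} there are $O(t^{d-l-\dim U})$ pairs $(\sigma,\varphi)$. Their total contribution is thus
\[
O\bigl(t^{d-\dim U}(\log t)^l\bigr).
\]
If $n\ge3$, then $\dim U\ge2$. If $n=2$, then $l=\dim U=1$. In both cases the contribution is $O(\cE(t))$. This proves the proposition, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
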